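\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DL}{\mathrm{DL}}
\newcommand{\Pc}{\mathrm{Pc}}

\title{Horocyclic products and products of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we prove that, for all $n,m \geq 0$, a cocompact special group contains $\F_2^n \times \Z^m$ as a subgroup if and only if it contains a quasi-isometrically embedded copy of it. This answers in full a question of Genevois. The same statement holds for Coxeter groups, and, for $n \geq 2$, it suffices to embed the product of $\Z^m$ with the horocyclic product of $n$ trees. When $m \leq 1$, and only then, coarse embeddings suffice, and in this case cocompactness can be dropped. Finally, we show that a cocompact special group that is not $\mathrm{lin}$-polynomially hyperbolic is $\eta$-polynomially hyperbolic only if $\eta$ grows at least exponentially, which is optimal.
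\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem in geometric group theory is to decide which subgroups of a group can be detected from its large-scale geometry. For the cocompact special groups of Haglund and Wise \cite{HW08}, this is possible for $\Z^2$ and $\F_2 \times \Z$, whose absence characterises hyperbolicity and toral relative hyperbolicity respectively; see \cite{CH09,Gen21}. Recently, Genevois added $\F_2 \times \F_2$ to the list \cite[Theorem~1.4]{Gen26}. He proved that a cocompact special group contains $\F_2 \times \F_2$ if and only if the lamplighter group $\Z_2 \wr \Z$ quasi-isometrically embeds into it, if and only if it is not $\mathrm{lin}$-polynomially hyperbolic. He then asked whether, for all $n,m \geq 0$, containing $\F_2^n \times \Z^m$ is a quasi-isometry invariant of cocompact special groups.

We give a positive answer for all $n$ and $m$. The role of the lamplighter is played by the following spaces. Let $T$ be the $3$-regular tree, endowed with a height function $\mathfrak{h} : V(T) \to \Z$ for which every vertex has one neighbour one level below and two neighbours one level above.

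\begin{definition}\label{def:Horo}
Let $\alpha_1, \ldots, \alpha_n : \Z^N \to \Z$ be non-zero linear forms, none of which is a positive multiple of another, and let $m$ be the rank of their common kernel. The set
$$\{ (a,x_1, \ldots, x_n) \in \Z^N \times V(T)^n \mid \mathfrak{h}(x_i)= \alpha_i(a) \text{ for every } i \},$$
endowed with the $\ell^1$-metric, is a \emph{horocyclic product of type $(n,m)$}.
\end{definition}

For instance, coordinate forms yield $T^n \times \Z^m$, up to a biLipschitz equivalence. For $n \geq 2$, the coordinates of $\{a \in \Z^n \mid a_1+ \cdots + a_n=0\}$ yield the Diestel--Leader graph $\DL_n$ \cite{BNW08}, and $\DL_n \times \Z^m$ also has type $(n,m)$. The graph $\DL_2$ is quasi-isometric to $\Z_2 \wr \Z$. Our main result is:

\begin{thm}\label{thm:Main}
Let $G$ be a virtually cocompact special group or a finitely generated Coxeter group, and let $n,m \geq 0$. The following are equivalent:
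\begin{itemize}
	\item[(i)] $G$ contains $\F_2^n \times \Z^m$ as a subgroup;
	\item[(ii)] $G$ contains $\F_2^n \times \Z^m$ as an undistorted subgroup;
	\item[(iii)] $\F_2^n \times \Z^m$ quasi-isometrically embeds into $G$;
	\item[(iv)] some horocyclic product of type $(n,m)$ quasi-isometrically embeds into $G$.
\end{itemize}
\end{thm}

\begin{cor}
Let $G$ and $H$ be quasi-isometric groups, each of which is virtually cocompact special or a finitely generated Coxeter group. For all $n,m \geq 0$, the group $\F_2^n \times \Z^m$ is a subgroup of $G$ if and only if it is a subgroup of $H$.
\end{cor}

The case $n=0$ is a flat closing statement, which we do not claim as new; for Coxeter groups it is due to Caprace and Haglund \cite{CH09}, and we use their theorem. Besides \cite{Gen26}, the closest earlier result is due to Bader, Bensaid and Petyt \cite[Theorem~B]{BBP26}, who treat quasi-isometric embeddings of $\F_2^n$ into right-angled Artin groups of dimension exactly $n$. Our proof removes the restriction on the dimension and allows abelian factors.

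\begin{cor}\label{cor:RAAG}
Let $\Gamma$ be a finite graph. The group $\F_2^n \times \Z^m$ quasi-isometrically embeds into the right-angled Artin group $A(\Gamma)$ if and only if $\Gamma$ contains, as an induced subgraph, the join of $n$ pairs of non-adjacent vertices and of $m$ single vertices.
\end{cor}

When $m \leq 1$, the assumptions on both the group and the map can be weakened. A map between bounded degree graphs is \emph{regular} if it is Lipschitz and if the preimages of vertices have uniformly bounded cardinality. Coarse embeddings are regular.

\begin{thm}\label{thm:Regular}
Let $G$ be a finitely generated group that virtually embeds into a right-angled Artin group, and let $n \geq 0$ and $m \in \{0,1\}$. Then conditions (i)--(iv) of Theorem~\ref{thm:Main} are equivalent, and they hold if and only if some horocyclic product of type $(n,m)$ admits a regular map to $G$.
\end{thm}

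For example, if $(\Z_2 \wr \Z) \times \Z$ coarsely embeds into such a group, then the group contains $\F_2 \times \F_2 \times \Z$. The threshold $m \leq 1$ also appears in Bensaid's work on coarse embeddings between symmetric spaces and buildings \cite{Ben22}. Obstructions to coarse embeddings of lamplighters into hyperbolic groups, and into their products with nilpotent groups, are given in \cite{HS17,HMT22}.

Both theorems are sharp. For every $n \geq 0$ and every $m \geq 2$, a coarse embedding of $\F_2^n \times \Z^m$ does not force a subgroup, even in a cocompact special group (Example~\ref{ex:Sharp}). And, up to finite index, products of free groups are the only cocompact special groups for which a quasi-isometric embedding always forces a subgroup (Proposition~\ref{prop:Only}).

Our last result concerns the other half of \cite[Theorem~1.4]{Gen26}. Following \cite{Gen26}, a locally finite graph $X$ is \emph{$\eta$-polynomially hyperbolic} if there exist a Lipschitz map $\varphi$ from $X$ to a hyperbolic space and a constant $K>0$ such that
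\begin{equation}\label{eq:Gentle}
|B(p,R_1) \cap \varphi^{-1}(B(q,R_2))| \leq K (KR_1)^{\eta(KR_2)}
\end{equation}
for all points $p,q$ and all $R_1,R_2 \geq 1$. It is shown in \cite{Gen26} that an exponential $\eta$ works for every bounded degree graph, and that no polynomial $\eta$ works for $\F_2 \times \F_2$. As noted there, the argument does not exclude all subexponential functions. We close this gap.

\begin{thm}\label{thm:Gap}
Let $X$ be a bounded degree graph to which $\Z_2 \wr \Z$ maps regularly. If $X$ is $\eta$-polynomially hyperbolic, then there exists $\epsilon>0$ such that $\eta(y) \geq e^{\epsilon y}$ for all large~$y$.
\end{thm}

Combined with \cite[Theorem~1.4]{Gen26}, this gives a dichotomy for cocompact special groups: a linear $\eta$ suffices in the absence of $\F_2 \times \F_2$, and an exponential $\eta$ is necessary and sufficient in its presence.

\paragraph{Strategy.} A horocyclic product carries a transitive action of a metabelian group. Consequently, a regular map to a right-angled Artin group can be turned into an invariant random map, coupled with a random point of the Roller compactification. This point singles out a product of irreducible parabolic subgroups. In each factor, either the random map moves sublinearly or it follows an axis, and this axis depends on at most one of the $n$ trees. Counting the exponentially many branches of the $i$th tree then produces a free subgroup supported on the factors whose axes depend on this tree. Finally, the $\Z^m$-directions preserve the points where these axes branch, which confines them to the remaining factors.

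Several ingredients come from elsewhere. Passing from a coarse embedding of an amenable group to a measure-preserving cocycle is an idea of Shalom \cite{Sha04}, based on Gromov's topological couplings. Horbez and Huang \cite{HH22} attach parabolic subgroups to points of the Roller boundary in order to study cocycles into right-angled Artin groups. The drift in a tree with a fixed end is computed as in \cite{CKW94}, and Lemma~\ref{lem:Rigid} uses the strongly separated hyperplanes of \cite{BC12}.

We do not know how far cocompactness can be relaxed when $m \geq 2$.

\begin{question}
Does Theorem~\ref{thm:Main} hold for all finitely generated undistorted subgroups of right-angled Artin groups?
\end{question}

\section{Horocyclic products}\label{section:Horo}

In this section, we describe a transitive group of isometries of a horocyclic product $D$, keeping the notation of Definition~\ref{def:Horo}.

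We identify the vertices of $T$ with the pairs $(k,\xi)$, where $k \in \Z$ is the height and $\xi : \{l \in \Z \mid l<k\} \to \Z_2$ is finitely supported. The lower neighbour of a vertex is obtained by restricting $\xi$. The group $\bigoplus_\Z \Z_2$ acts on $T$ by addition, and $\Z$ acts by shifts. Set
$$L:= (U_1 \times \cdots \times U_n) \rtimes \Z^N,$$
where $U_i$ is a copy of $\bigoplus_\Z \Z_2$ that $a \in \Z^N$ shifts by $\alpha_i(a)$. We let $U_i$ act on the $i$th tree, and we let $a \in \Z^N$ translate the first coordinate of $D$ and shift the $i$th tree by $\alpha_i(a)$. Thus, the countable metabelian group $L$ acts transitively on $D$ by isometries. We write $L$ multiplicatively, and we denote by $o \in D$ the point all of whose coordinates are zero.

The subgroup $Z:= \bigcap_i \ker(\alpha_i) \simeq \Z^m$ is central in $L$, and $d(x,zx)=|z|$ for all $x \in D$ and $z \in Z$, where $|\cdot|$ is the $\ell^1$-norm. Let $U_i(r) \leq U_i$ be the subgroup, of order $2^r$, of the elements supported in $[-r,0)$.

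\begin{lemma}\label{lem:Action}
Let $a \in \Z^N$.
\begin{itemize}
	\item[(a)] If $g \in \Z^N$, or if $g \in U_i$ and $\alpha_i(a) \leq 0$, then $d(ga^ko,a^ko)$ is bounded for $k \geq 0$.
	\item[(b)] The points $uo$, $u \in U_i(r)$, are pairwise distinct and lie at distance $\leq 2r$ from $o$. If $\alpha_i(a)<0$, then $U_i(r)$ fixes $a^ro$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g \in \Z^N$, we have $d(ga^ko,a^ko)=d(go,o)$. The other assertions follow from the fact that a non-trivial $u \in U_i$ moves a vertex of height $k$ in the $i$th tree by $2 \max(0, k- \min \mathrm{supp}(u))$.
\end{proof}

\begin{lemma}\label{lem:Embeds}
The space $D$ is biLipschitz equivalent to a connected graph of bounded degree, and it quasi-isometrically embeds into $\F_2^n \times \Z^m$.
\end{lemma}

\begin{proof}
Connect $go$ to $geo$ for every $g \in L$ and every standard generator $e$ of $\Z^N$. This defines an $L$-invariant graph whose edges have bounded length in $D$, so it has bounded degree. A point at distance $r$ from $o$ can be written as $u_1 \cdots u_n a o$, where $|a| \leq r$ and $u_i \in U_i$ is supported in $[-r,+\infty)$. Fix $a_i \in \Z^N$ with $\alpha_i(a_i)<0$. As $u_i$ fixes $a_i^ro$, it moves $o$ by $O(r)$ in our graph. So does $a$, and the first assertion follows from the triangle inequality.

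Next, write $\Z^N= Z \oplus Z'$. Since $(\alpha_1, \ldots, \alpha_n)$ is injective on $Z'$, forgetting the $Z'$-coordinate defines a biLipschitz embedding $D \to Z \times T^n$.
\end{proof}

\section{A criterion for products of free groups}\label{section:Criterion}

Throughout this section, $A=A(\Gamma)$ is the right-angled Artin group of a finite graph, endowed with its standard word metric. Given an induced subgraph $\Lambda \subset \Gamma$, write it as a join $\Lambda_1 \ast \cdots \ast \Lambda_s$ of graphs whose complements are connected. For every $x_0 \in A$, the parabolic subgroup $B=x_0 \langle \Lambda \rangle x_0^{-1}$ is the direct product of its \emph{factors} $B_j:= x_0 \langle \Lambda_j \rangle x_0^{-1}$. We denote by $p_j : B \to B_j$ the projections, and we set $B_I:= \prod_{j \in I} B_j$. Theorems~\ref{thm:Main} and~\ref{thm:Regular} will be deduced from the following statement.

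\begin{thm}\label{thm:Criterion}
Let $G \leq A$ be a subgroup, $D$ a horocyclic product of type $(n,m)$, and $f_0 : D \to A$ a regular map with values in $G$. There exist a parabolic subgroup $B$, with factors $B_1, \ldots, B_s$, and a decomposition $\{1, \ldots, s\} = I_0 \sqcup I_1 \sqcup \cdots \sqcup I_n$ such that:
\begin{itemize}
	\item[(a)] for every $1 \leq i \leq n$, the group $G \cap B_{I_i}$ contains a free subgroup $F_i$ of rank two that is undistorted in $A$;
	\item[(b)] for every finite $S \subset Z$, there exist $x \in D$ and an integer $t \geq 1$ such that $f_0(x)^{-1}f_0(z^tx) \in G \cap B_{I_0}$ for every $z \in S$;
	\item[(c)] if there exists $C>0$ such that
	\begin{equation}\label{eq:Straight}
	d(f_0(x),f_0(zx)) \geq |z|/C-C \quad \text{for all } x \in D, \ z \in Z,
	\end{equation}
	then $p_j(G \cap B) \neq \{1\}$ for at least $m$ indices $j \in I_0$.
\end{itemize}
\end{thm}

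\subsection{Preliminaries on right-angled Artin groups}

The group $A$ is torsion-free, and its abelian subgroups are finitely generated and undistorted, as in every CAT(0) group \cite{BH99}. Two non-commuting elements of $A$ generate a free group \cite{Bau81}, which is undistorted \cite{Car15}.

The Cayley graph $X$ of $A$ is median, and the cosets of the subgroups $\langle \Lambda \rangle$ are convex. Hyperplanes are labelled by vertices of $\Gamma$, and transverse hyperplanes have adjacent labels. Therefore, the hyperplanes labelled by $v$ are the edges of a dual tree $T_v$, and there is an $A$-equivariant map $\pi_v : A \to T_v$. The pseudo-metric $d_v(x,y):= d(\pi_v(x),\pi_v(y))$ counts the hyperplanes labelled by $v$ that separate $x$ and $y$, so $d= \sum_v d_v$.

The \emph{Roller compactification} $\overline{X}$ is the closure of $V(X)$ in $\{0,1\}^{\{\text{halfspaces}\}}$. It is a compact metrisable $A$-space. Every $\zeta \in \overline{X}$ is the limit of a finite or infinite geodesic starting at $1$. Indeed, if $H_1,H_2, \ldots$ are the halfspaces containing $\zeta$ but not $1$, it suffices to connect the successive projections of $1$ on the convex sets $H_1 \cap \cdots \cap H_k$.

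Let $\Lambda(\zeta) \subset \Gamma$ be the subgraph induced by the labels that occur infinitely often among the hyperplanes separating $1$ from $\zeta$. It only depends on the $A$-orbit of $\zeta$. Our geodesic eventually stays in a coset $P(\zeta)$ of $\langle \Lambda(\zeta) \rangle$. Disjoint convex subgraphs are separated by a hyperplane, so this is the only such coset whose closure contains $\zeta$. For $v \in \Lambda(\zeta)$, the geodesic projects to a ray in $T_v$, whose end $\zeta_v$ is determined by the halfspaces containing $\zeta$. Thus, $P(\zeta)$ and $\zeta_v$ depend equivariantly on $\zeta$.

\subsection{An invariant measure}

We now fix $G$, $D$ and $f_0$ as in Theorem~\ref{thm:Criterion}, and an integer $M$ such that $f_0$ is $M$-Lipschitz and at most $M$-to-one. For $f : D \to G$ and $g \in L$, set $(f \cdot g)(x):= f(go)^{-1}f(gx)$. Let $\mathcal{F}$ be the closure of $\{f_0 \cdot g \mid g \in L\}$ under pointwise convergence. Its elements send $o$ to $1$, are $M$-Lipschitz and are at most $M$-to-one; in particular, $\mathcal{F}$ is compact and metrisable. As $Z$ is central, they all satisfy \eqref{eq:Straight} if $f_0$ does.

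Set $\Omega:= \mathcal{F} \times \overline{X}$. For $\omega=(f,\zeta) \in \Omega$ and $g \in L$, define
$$c(\omega,g):=f(go) \in G \quad \text{and} \quad \omega g := (f \cdot g, \ c(\omega,g)^{-1} \zeta).$$
This is a right action of $L$ by homeomorphisms, and $c(\omega,gg')=c(\omega,g)c(\omega g,g')$. Because $L$ is amenable, there exists an ergodic $L$-invariant probability measure $\mu$ on $\Omega$. Because $L$ is countable, we may discard invariant null sets and assume that each almost sure statement below holds for every $\omega$ under consideration.

We write $\zeta(\omega)$ for the second coordinate of $\omega$. By ergodicity, $\Lambda(\zeta(\omega))$ is a fixed subgraph $\Lambda$. For $v \in \Lambda$, let $b_v^\omega : T_v \to \R$ be the Busemann function that vanishes at $\pi_v(1)$ and decreases towards $\zeta_v(\omega)$. We refer to it as the \emph{$\omega$-height}. The height of a hyperplane labelled by $v$ is the height of the midpoint of the corresponding edge. Set $\beta_v(\omega,g):= b_v^\omega( \pi_v(c(\omega,g))) \in \Z$. Since $c(\omega,g)$ sends $\zeta_v(\omega g)$ to $\zeta_v(\omega)$, we have
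\begin{equation}\label{eq:Height}
b_v^\omega(c(\omega,g)y)= \beta_v(\omega,g)+b_v^{\omega g}(y) \quad \text{for every } y \in T_v.
\end{equation}
In particular, $\beta_v(\omega,gg')= \beta_v(\omega,g)+\beta_v(\omega g,g')$. Also, $|\beta_v(\omega,g)- \beta_v(\omega,g')| \leq M d(go,g'o)$. It follows that
$$\ell_v : a \mapsto \int_\Omega \beta_v(\omega,a) \, d\mu(\omega)$$
is a homomorphism $\Z^N \to \R$, which we extend to a linear form on $\R^N$.

\begin{lemma}\label{lem:Drift}
For all $v \in \Lambda$ and $a \in \Z^N$, almost surely
$$\lim_{k \to + \infty} \frac{\beta_v(\omega,a^k)}{k} = \ell_v(a) \quad \text{and} \quad \lim_{k \to + \infty} \frac{d_v(1,c(\omega,a^k))}{k} = |\ell_v(a)|.$$
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\beta_v(\omega,a^k)/k$ almost surely converges to the same limit $\lambda(\omega)$ as $k \to + \infty$ and as $k \to - \infty$, and $\lambda$ has integral $\ell_v(a)$. Let $g$ belong to $\Z^N$ or to some $U_i$. By Lemma~\ref{lem:Action}(a), applied to $a$ or to $a^{-1}$, the difference
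$$\beta_v(\omega g,a^k)- \beta_v(\omega,a^k) = \beta_v(\omega,ga^k)- \beta_v(\omega,a^k)- \beta_v(\omega,g)$$
is bounded for $k \geq 0$ or for $k \leq 0$. Hence $\lambda(\omega g)= \lambda(\omega)$. By ergodicity, $\lambda= \ell_v(a)$ almost surely.

Set $y_k:= \pi_v(c(\omega,a^k))$ and $b:=b_v^\omega$. In the tree $T_v$,
$$d(y_0,y_k)=b(y_0)+b(y_k)-2 \min_{[y_0,y_k]} b.$$
The segment $[y_0,y_k]$ is covered by the segments $[y_l,y_{l+1}]$ with $0 \leq l<k$, which have bounded length. So the minimum lies between $\min_{0 \leq l \leq k} b(y_l) - O(1)$ and $\min(b(y_0),b(y_k))$. Both are $k \min(0,\ell_v(a))+o(k)$, which gives the second limit.
\end{proof}

\subsection{Axes}

Given a measurable family of bi-infinite lines $\gamma(\omega) \subset T_v$, set $\gamma(\omega,g):= c(\omega,g) \gamma(\omega g)$. Notice that
\begin{equation}\label{eq:Lines}
\gamma(\omega,gg')=c(\omega,g) \gamma(\omega g,g').
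\end{equation}
We say that $\gamma$ is \emph{$g$-equivariant} if $\gamma(\omega,g)= \gamma(\omega)$ almost surely. By \eqref{eq:Lines}, the elements $g$ with this property form a subgroup of $L$.

\begin{lemma}\label{lem:Axis}
Let $v \in \Lambda$ satisfy $\ell_v \neq 0$. There exists a measurable family of lines $\gamma(\omega) \subset T_v$, having $\zeta_v(\omega)$ as an endpoint, that is $\Z^N$-equivariant, and that is $U_i$-equivariant whenever $\ell_v$ is not a positive multiple of $\alpha_i$.
\end{lemma}

\begin{proof}
Let $a \in \Z^N$ satisfy $\ell_v(a)>0$. The sequence $\pi_v(c(\omega,a^k))$, $k \geq 0$, has bounded steps, and its height tends to $+\infty$ by Lemma~\ref{lem:Drift}. So it converges to an end of $T_v$ distinct from $\zeta_v(\omega)$. Let $\gamma^a(\omega)$ be the line between these two ends. Then $\gamma^a(\omega,g)$ connects $\zeta_v(\omega)$ to the limit of $\pi_v(c(\omega,ga^k))$. By Lemma~\ref{lem:Action}(a), $\gamma^a$ is $\Z^N$-equivariant, and it is $U_i$-equivariant if $\alpha_i(a) \leq 0$.

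We claim that $\gamma^a$ does not depend on $a$. Let $a' \in \Z^N$ also satisfy $\ell_v(a')>0$. On the $\Z^N$-invariant set where $\gamma^a(\omega) \neq \gamma^{a'}(\omega)$, let $\tau(\omega)$ be the $\omega$-height of the vertex at which the two lines separate. By \eqref{eq:Height}, $\tau(\omega a^k)= \tau(\omega)- \beta_v(\omega,a^k) \to - \infty$. By Poincar\'e recurrence, every level set of $\tau$ is null, which proves the claim.

Finally, if $\ell_v$ is not a positive multiple of $\alpha_i$, then the open cone $\{\ell_v>0, \ \alpha_i<0\}$ is non-empty, so it contains some $a \in \Z^N$. Hence the $U_i$-equivariance.
\end{proof}

Write $\Lambda= \Lambda_1 \ast \cdots \ast \Lambda_s$, where each $\Lambda_j$ has connected complement. An index $j$ is \emph{active} if $\ell_{v_j} \neq 0$ for some $v_j \in \Lambda_j$. In this case, we fix such a vertex, we abbreviate $\ell_{v_j}$ and $\beta_{v_j}$ as $\ell_j$ and $\beta_j$, and we denote by $\gamma_j$ the family of lines given by Lemma~\ref{lem:Axis}.

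For $1 \leq i \leq n$, let $I_i$ be the set of the active indices $j$ such that $\gamma_j$ is not $U_i$-equivariant. As no $\alpha_i$ is a positive multiple of another, Lemma~\ref{lem:Axis} shows that $I_1, \ldots, I_n$ are pairwise disjoint. We call their elements \emph{branching}, and we let $I_0$ be the set of all the other indices.

\subsection{Return elements}

Our next goal is to find a set $E \subset \Omega$ of positive measure such that $c(\omega,g)$ is well understood whenever $\omega$ and $\omega g$ both belong to $E$. To almost every $\omega$, we attach three kinds of data.

\emph{A coset.} We record the coset $P(\zeta(\omega))$.

\emph{A chain of halfspaces, for every active $j$.} Fix a closed walk $w_0, \ldots, w_q$ in the complement of $\Lambda_j$ that is based at $v_j$ and visits every vertex (with $q=0$ if $\Lambda_j$ is a single vertex). A geodesic ray converging to $\zeta(\omega)$ eventually stays in $P(\zeta(\omega))$, its projection to $T_{v_j}$ eventually runs along $\gamma_j(\omega)$, and it crosses infinitely many hyperplanes with each label in $\Lambda_j$. So we can find hyperplanes $J_0, \ldots, J_q$, labelled by $w_0, \ldots, w_q$ and crossed in this order by the ray inside $P(\zeta(\omega))$, such that $J_0$ and $J_q$ are edges of $\gamma_j(\omega)$. Consecutive hyperplanes in this list are not transverse, so the halfspaces $H_l$ delimited by the $J_l$ and containing $\zeta(\omega)$ satisfy
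$$H_0 \supset H_1 \supset \cdots \supset H_q.$$
We record these halfspaces and the $\omega$-heights of $J_0, \ldots, J_q$.

\emph{A branch point, for every branching $j$.} By \eqref{eq:Lines}, the set of those $\omega$ for which $g \mapsto \gamma_j(\omega,g)$ is constant is $L$-invariant. It does not have full measure, so it is null. Thus, there exists $g_j \in L$ with $\gamma_j(\omega,g_j) \neq \gamma_j(\omega)$. We record $g_j$ and the $\omega$-height of the vertex at which these two lines separate.

There are only countably many possible data. So there exists a set $E$ of positive measure all of whose points admit the same data, which we fix from now on. Write the coset as $P=x_0 \langle \Lambda \rangle$ and let $B=B_1 \times \cdots \times B_s$ be its stabiliser in $A$. The graph $P$ splits as $P_1 \times \cdots \times P_s$, where $B_j$ acts freely on $P_j$ and trivially on the other factors. Since $P(\zeta)$ depends equivariantly on $\zeta$,
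$$c(\omega,g) \in G \cap B \quad \text{whenever } \omega, \omega g \in E.$$

\begin{lemma}\label{lem:Rigid}
Let $j$ be active and assume that $\omega, \omega g \in E$. If $\gamma_j(\omega,g)= \gamma_j(\omega)$ and $\beta_j(\omega,g)=0$, then $p_j(c(\omega,g))=1$.
\end{lemma}

\begin{proof}
The element $h:=c(\omega,g)$ sends $\gamma_j(\omega g)$ to $\gamma_j(\omega)$, and it preserves heights by \eqref{eq:Height}. Each of $J_0$ and $J_q$ lies on both lines, at the same height. So $h$ stabilises $J_0$ and $J_q$, and $p_j(h)$ stabilises the corresponding hyperplanes of $P_j$.

No hyperplane of $P_j$ is transverse to both $J_0$ and $J_q$. Indeed, it would be transverse to every $J_l$, and one of them has the same label as it does. Now, let $x$ be a vertex of $P_j$, say at distance $\leq R$ from the carriers of both $J_0$ and $J_q$. The same bound holds for every $y \in \langle p_j(h) \rangle x$. A hyperplane of $P_j$ distinct from $J_0,J_q$ and separating $x$ from $y$ misses one of the two carriers, so it separates this carrier from $x$ or from $y$. Hence $d(x,y) \leq 4R+2$. Thus, $p_j(h)$ has finite order, and it must be trivial.
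\end{proof}

\begin{lemma}\label{lem:Central}
Let $j$ be branching and $z \in Z$. If $\omega, \omega z \in E$, then $p_j(c(\omega,z))=1$. Moreover, $\ell_j$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Set $h:=c(\omega,z)$. Because $z$ is central and $\gamma_j$ is $z$-equivariant, \eqref{eq:Lines} gives
$$h \gamma_j(\omega z)= \gamma_j(\omega) \quad \text{and} \quad h \gamma_j(\omega z,g_j)= \gamma_j(\omega,g_jz)= \gamma_j(\omega,g_j).$$
So $h$ sends the branch point attached to $\omega z$ to the branch point attached to $\omega$. Their recorded heights agree, hence $\beta_j(\omega,z)=0$ by \eqref{eq:Height}, and Lemma~\ref{lem:Rigid} applies.

By Poincar\'e recurrence, almost every $\omega \in E$ satisfies $\omega z^k \in E$, and therefore $\beta_j(\omega,z^k)=0$, for infinitely many $k \geq 1$. Lemma~\ref{lem:Drift} then yields $\ell_j(z)=0$.
\end{proof}

\begin{lemma}\label{lem:RankOne}
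If $j$ is active and $w \in \Lambda_j$, then $\ell_w$ is a multiple of $\ell_j$.
\end{lemma}

\begin{proof}
Let $J_l$ be a hyperplane of our chain labelled by $w$, and let $a \in \Z^N$ satisfy $\ell_j(a)>0$. Fix $\omega \in E$ such that $\omega a^k \in E$ for infinitely many $k \geq 1$. For such a $k$, set $h:=c(\omega,a^k)$. Then $hJ_q$ is an edge of $\gamma_j(\omega)$. If $k$ is large, it is higher than $J_0$, by \eqref{eq:Height} and Lemma~\ref{lem:Drift}. As $hH_q$ and $H_0$ both contain $\zeta(\omega)$, we get
$$hH_l \supset hH_q \supset H_0 \supset H_l.$$
So, in $T_w$, the ray from $hJ_l$ to $\zeta_w(\omega)$ passes through $J_l$, and the $\omega$-height of $hJ_l$ is at least that of $J_l$. Since $J_l$ has the same height for $\omega$ and for $\omega a^k$, \eqref{eq:Height} gives $\beta_w(\omega,a^k) \geq 0$. Letting $k \to + \infty$, we find that $\ell_w(a) \geq 0$. By homogeneity and density, $\ell_w$ is non-negative on $\{\ell_j \geq 0\} \subset \R^N$, so it vanishes on $\ker(\ell_j)$.
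\end{proof}

\subsection{Proof of Theorem~\ref{thm:Criterion}}

We verify that the subgroup $B$ and the sets $I_0, \ldots, I_n$ constructed above have the required properties.

\begin{proof}[Proof of (a).]
Fix $1 \leq i \leq n$ and $a \in \Z^N$ with $\alpha_i(a)<0$. Let $d'$ be the sum of the pseudo-metrics $d_v$ over the vertices $v$ of those $\Lambda_j$ for which $j$ is not active. Choose $\epsilon>0$ such that $(2|V(\Gamma)|+1)^{2 \epsilon} \leq 2^{1/4}$, and set
$$E_r:= \{ \omega \in E \mid d'(1,c(\omega,a^r)) \leq \epsilon r \}.$$
By Lemma~\ref{lem:Drift}, $\mu(E_r) \geq \mu(E)/2$ for all large $r$. As $\mu$ is invariant, there then exists $\omega$ such that
$$Q:= \{u \in U_i(r) \mid \omega u \in E_r\} \quad \text{has cardinality } \geq \mu(E)2^{r-1}.$$
Replacing $\omega$ with $\omega u$ for some $u \in Q$, we may assume that $\omega \in E_r$. The elements $h_u:=c(\omega,u)$, $u \in Q$, belong to $G \cap B$. By Lemma~\ref{lem:Action}(b), they have length $\leq 2Mr$ and at least $|Q|/M$ of them are distinct. Let us count their possible coordinates outside $I_i$.

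First, since $u$ fixes $a^ro$, we have $h_u c(\omega u,a^r)=c(\omega,a^r)$. Hence $d'(1,h_u) \leq 2 \epsilon r$, and $d'(x_0,h_ux_0) \leq 2 \epsilon r+2|x_0|$. The left-hand side is the length of the projection of $h_u$ to the product of the non-active factors, once conjugated into $\langle \Lambda \rangle$ by $x_0^{-1}$. By our choice of $\epsilon$, this projection takes $O(2^{r/4})$ values.

Next, let $j \notin I_i$ be active, so that $\gamma_j$ is $U_i$-equivariant. If $u,u' \in Q$ satisfy $\beta_j(\omega,u)= \beta_j(\omega,u')$, then Lemma~\ref{lem:Rigid}, applied to $\omega u$ and $u^{-1}u'$, gives $p_j(h_u)=p_j(h_{u'})$. As $|\beta_j(\omega,u)| \leq 2Mr$, the coordinate $p_j(h_u)$ takes at most $4Mr+1$ values.

Altogether, there are $O(r^s 2^{r/4})$ possibilities. So, for all large $r$, at least $2^{r/2}$ distinct elements $h_u$ have the same coordinates outside $I_i$. Multiplying them by the inverse of one of them, we obtain at least $2^{r/2}$ elements of $G \cap B_{I_i}$ of length $\leq 4Mr$. Abelian subgroups have polynomial growth in $A$, so $G \cap B_{I_i}$ contains two elements that do not commute. They generate an undistorted free subgroup of rank two.
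\end{proof}

\begin{proof}[Proof of (b).]
The multiple recurrence theorem of Furstenberg and Katznelson \cite{FK78} states that, for commuting measure-preserving transformations $\sigma_1, \ldots, \sigma_k$ and a set $E$ of positive probability, $E \cap \sigma_1^{-t}E \cap \cdots \cap \sigma_k^{-t}E$ has positive probability for some $t \geq 1$. So there exist $t \geq 1$ and $\omega=(f,\zeta) \in E$ such that $\omega z^t \in E$ for every $z \in S$. By Lemma~\ref{lem:Central}, each $f(z^to)=c(\omega,z^t)$ belongs to $G \cap B_{I_0}$. On the finite set $\{z^to \mid z \in S\}$, the map $f$ coincides with some $f_0 \cdot g$. Since $Z$ is central, the point $x:=go$ is as required.
\end{proof}

\begin{proof}[Proof of (c).]
Let $z \in Z$. Fix $\omega \in E$ such that $\omega z^k \in E$ for infinitely many $k \geq 1$, and, for these values of $k$, set $h_k:=c(\omega,z^k) \in G \cap B$. If $v \notin \Lambda$, then $d_v(x_0,h_kx_0)=0$, so $d_v(1,h_k)$ is bounded. It follows from Lemma~\ref{lem:Drift} and \eqref{eq:Straight} that
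$$\sum_{v \in \Lambda} |\ell_v(z)| = \lim_k \frac{d(1,h_k)}{k} \geq \frac{|z|}{C}.$$
By homogeneity and density, the inequality between the outer terms holds on $Z \otimes \R \simeq \R^m$. So the restrictions of the $\ell_v$ span the dual of this space. By Lemma~\ref{lem:RankOne}, there are at least $m$ active indices $j$ such that $\ell_j$ does not vanish on $Z$, and they belong to $I_0$ by Lemma~\ref{lem:Central}. Given such a $j$, take $z$ above with $\ell_j(z) \neq 0$. Then $d_{v_j}(x_0,h_kx_0) \to + \infty$, so $p_j(h_k) \neq 1$ for large $k$.
\end{proof}

\section{Application to special groups}\label{section:Special}

In this section, we prove Theorem~\ref{thm:Regular} and the part of Theorem~\ref{thm:Main} that concerns special groups, and we show that these statements are sharp.

We begin with reductions common to both theorems. In each of them, $G$ has a finite-index subgroup that embeds into a right-angled Artin group $A=A(\Gamma)$ with $\Gamma$ finite; for Coxeter groups, this is proved in \cite{HW10}. Consider the additional condition:
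\begin{itemize}
	\item[(v)] there exists a regular map $f_0$ from a horocyclic product of type $(n,m)$ to $G$ that satisfies \eqref{eq:Straight} for a word metric on $G$.
\end{itemize}
The implications $(ii) \Rightarrow (i)$, $(ii) \Rightarrow (iii)$ and $(iv) \Rightarrow (v)$ are immediate, and $(iii) \Rightarrow (iv)$ follows from Lemma~\ref{lem:Embeds}. For $(i) \Rightarrow (v)$, take a quasi-isometry $T \to \F_2$ and let $f_0$ be the composition $T^n \times \Z^m \to \F_2^n \times \Z^m \hookrightarrow G$. This map is regular, and it satisfies \eqref{eq:Straight} because abelian subgroups of $G$ are undistorted. Thus, it only remains to prove $(v) \Rightarrow (ii)$, without using \eqref{eq:Straight} in the case of Theorem~\ref{thm:Regular}.

After moving $f_0$ by a bounded amount, we may assume that it takes values in our finite-index subgroup. It is then regular as a map to $A$, so Theorem~\ref{thm:Criterion} applies. Notice that a product of undistorted subgroups lying in $B_I$ for pairwise disjoint sets $I$ is undistorted in $B$. It is therefore undistorted in $A$, and a fortiori in every finitely generated subgroup of $A$ containing it.

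\begin{proof}[Proof of Theorem~\ref{thm:Regular}.]
We may assume that $G \leq A$. If $m=0$, then $F_1 \times \cdots \times F_n$ is the subgroup we are looking for. If $m=1$, apply Theorem~\ref{thm:Criterion}(b) to a set $S$ that is larger than every fibre of $f_0$. We obtain a non-trivial element $h \in G \cap B_{I_0}$, and $F_1 \times \cdots \times F_n \times \langle h \rangle$ is an undistorted copy of $\F_2^n \times \Z$.
\end{proof}

Cocompactness enters through the following observation.

\begin{lemma}\label{lem:Power}
Assume that $G \leq A$ acts cocompactly on a non-empty convex subgraph $Y \subset X$. Let $B=x_0 \langle \Lambda \rangle x_0^{-1}$ be a parabolic subgroup. For every $h \in G \cap B$ and every $j$, some positive power of $p_j(h)$ belongs to $G$.
\end{lemma}

\begin{proof}
The vertex $p_j(h)^kx_0$ lies on a geodesic from $x_0$ to $h^kx_0$. So a hyperplane separating it from $Y$ also separates $x_0$ or $h^kx_0$ from $Y$, and $d(p_j(h)^kx_0,Y) \leq 2d(x_0,Y)$. The vertices satisfying this bound fall into finitely many $G$-orbits. Hence $p_j(h)^kx_0 \in G p_j(h)^lx_0$ for some $k>l$, that is, $p_j(h)^{k-l} \in G$.
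\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} for virtually cocompact special groups.]
We may assume that $G$ is the fundamental group of a compact special cube complex. Such a complex admits a local isometry to a Salvetti complex \cite{HW08}, so $G$ embeds into some $A$ as a subgroup acting cocompactly on a convex subgraph of $X$. In particular, $G$ is undistorted, and a map $f_0$ as in (v) satisfies \eqref{eq:Straight} for the metric of $A$. By Theorem~\ref{thm:Criterion}(c) and Lemma~\ref{lem:Power}, there exist distinct $j_1, \ldots, j_m \in I_0$ and non-trivial elements $h_k \in G \cap B_{j_k}$. Then
$$F_1 \times \cdots \times F_n \times \langle h_1 \rangle \times \cdots \times \langle h_m \rangle$$
is an undistorted copy of $\F_2^n \times \Z^m$ in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RAAG}.]
An induced subgraph as in the statement generates an undistorted copy of $\F_2^n \times \Z^m$. Conversely, given a quasi-isometric embedding, apply Theorem~\ref{thm:Criterion} with $G=A(\Gamma)$. For $1 \leq i \leq n$, the group $B_{I_i}$ is not abelian, so some $\Lambda_j$ with $j \in I_i$ contains two non-adjacent vertices. Take these $n$ pairs, together with one vertex of $\Lambda_j$ for each of $m$ distinct indices $j \in I_0$.
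\end{proof}

We now turn to the sharpness of our results.

\begin{ex}\label{ex:Sharp}
Let $n \geq 0$ and $m \geq 2$. There exists a closed hyperbolic $(m+1)$-manifold whose fundamental group $H$ is cocompact special \cite{BHW11}. A horosphere provides a coarse embedding $\Z^m \to H$. So $\F_2^n \times \Z^m$ coarsely embeds into the cocompact special group $\F_2^n \times H$, which does not even contain $\Z^{n+2}$. Bounds on coarse fibres such as \eqref{eq:Gentle} pull back along regular maps. Consequently, for $m \geq 2$, the absence of $\F_2^n \times \Z^m$ cannot be characterised by the existence of a Lipschitz map satisfying such a bound, whatever the class of target spaces.
\end{ex}

\begin{prop}\label{prop:Only}
A cocompact special group $H$ virtually embeds as a subgroup into every cocompact special group into which it quasi-isometrically embeds if and only if $H$ is virtually a direct product of finitely generated free groups.
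\end{prop}

\begin{proof}
A product of $n$ non-abelian free groups of finite rank and $m$ infinite cyclic groups is isomorphic to a finite-index subgroup of $\F_2^n \times \Z^m$. So the condition is sufficient by Theorem~\ref{thm:Main}. Conversely, $H$ is undistorted in some $A(\Gamma)$, and $A(\Gamma)$ quasi-isometrically embeds into $\F_2^k$ whenever $\Gamma$ is $k$-colourable \cite[Theorem~1.1]{Rull}. So, if $H$ has the stated property, then one of its finite-index subgroups embeds into $\F_2^k$. But a subgroup of type $FP_\infty$ in $\F_2^k$ is virtually a direct product of finitely generated free groups \cite{BHMS02}.
\end{proof}

\section{Application to Coxeter groups}

In this section, we complete the proof of Theorem~\ref{thm:Main}. Let $W$ be a finitely generated Coxeter group. Lemma~\ref{lem:Power} is no longer available, and we use parabolic subgroups of $W$ instead. For a set $I$ of Coxeter generators, $W_I$ is the undistorted subgroup that it generates, and $I^\perp$ is the set of the other generators that commute with every element of $I$. We denote by $\Pc(\cdot)$ the parabolic closure. We need the following known facts.
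\begin{itemize}
	\item[(C1)] If every irreducible component of $W_I$ is infinite, then the normaliser of $W_I$ is $W_I \times W_{I^\perp}$ (Deodhar, Krammer; see \cite[Lemma~2.1]{CM13}).
	\item[(C2)] If $W$ is infinite and irreducible, then every subgroup $H$ with $\Pc(H)=W$ contains an element $h$ such that $\Pc(h^k)=W$ for all $k \geq 1$. This follows from \cite[Corollary~H and Lemma~2.4]{CM13}, as proper parabolic subgroups of $W$ have infinite index.
	\item[(C3)] If $W$ is infinite, irreducible and non-affine, and if $\Pc(h)=W$, then $\langle h \rangle$ has finite index in the centraliser of $h$ \cite[Corollary~6.3.10]{Kra09}.
	\item[(C4)] If an asymptotic cone of $W$ contains a topologically embedded cube $[0,1]^m$, then the Davis complex of $W$ contains an $m$-flat \cite[Theorems~A and~C]{Kle99}, and therefore $W$ contains $\Z^m$ \cite{CH09}.
\end{itemize}

\begin{lemma}\label{lem:Coxeter}
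Let $F_1 \times \cdots \times F_n \leq W$ be a product of free groups of rank two. There exist subgroups $F_i' \leq F_i$ of rank two such that, after conjugating the Coxeter generating set, $F':= F_1' \times \cdots \times F_n'$ lies in some $W_I$ for which $W_{I^\perp}$ has finite index in the centraliser $C_W(F')$.
\end{lemma}

\begin{proof}
Choose the $F_i'$ so that $\Pc(F')$ has minimal rank, and conjugate so that $\Pc(F')=W_I$. Let $W_J$ be an irreducible component of $W_I$ and $H$ the projection of $F'$ to $W_J$; then $\Pc(H)=W_J$. If $H$ were virtually abelian, then every $F_i'$ would contain a subgroup of rank two lying in $W_{I \setminus J}$, contradicting minimality. So $H$ is not virtually abelian, and $W_J$ is neither finite nor affine.

Let $h \in H$ be given by (C2). If the centraliser of $H$ in $W_J$ were infinite, then by (C3) it would contain some $h^k$ with $k \geq 1$. Applying (C3) to $h^k$, we would deduce that $H$ is virtually cyclic. So this centraliser is finite. As this holds for every component, the centraliser of $F'$ in $W_I$ is finite. Finally, $C_W(F')$ normalises $\Pc(F')=W_I$, and we conclude by (C1).
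\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main} for Coxeter groups.]
As explained in Section~\ref{section:Special}, it suffices to prove $(v) \Rightarrow (ii)$, and we may apply Theorem~\ref{thm:Criterion} to $f_0$ and to a finite-index subgroup of $W$. We obtain an undistorted subgroup $F_1 \times \cdots \times F_n \leq W$. Let $F'$ and $I$ be given by Lemma~\ref{lem:Coxeter}. Finitely generated subgroups of free groups are undistorted, so $F'$ is undistorted as well.

Identify $Z$ with $\Z^m$. For every $k \geq 1$, Theorem~\ref{thm:Criterion}(b) provides $t_k \geq 1$ and $x_k \in D$ such that the map
$$\psi_k : z \mapsto f_0(x_k)^{-1}f_0(z^{t_k}x_k), \quad z \in \{0, \ldots, k\}^m,$$
takes values in $C_W(F')$. Thus, $\psi_k$ takes values in a fixed neighbourhood of $W_{I^\perp}$. By (v), there exists $C'$, independent of $k$, such that
$$t_k \|z-z'\|_1/C'-C' \leq d(\psi_k(z),\psi_k(z')) \leq C't_k \|z-z'\|_1.$$
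Divide the metric by $kt_k$ and pass to an ultralimit. Since $W_{I^\perp}$ is undistorted, we obtain a biLipschitz embedding of $[0,1]^m$ into one of its asymptotic cones. By (C4), $W_{I^\perp}$ contains a copy of $\Z^m$, necessarily undistorted. Then $F' \times \Z^m \leq W_I \times W_{I^\perp}$ is undistorted in $W$.
\end{proof}

\section{Application to polynomial hyperbolicity}

This last section, which is independent of Section~\ref{section:Criterion}, contains the proof of Theorem~\ref{thm:Gap}. As in \cite{HS17,Gen26}, we use that a short path in a hyperbolic space passes close to every point of a geodesic between its endpoints. The gain comes from letting the endpoints vary: a single ball meets a definite proportion of all the geodesics. This congestion phenomenon is established for hyperbolic graphs in \cite{CDV17}, and we prove the form that we need. Hyperbolic spaces are assumed to be geodesic, which loses nothing since every hyperbolic metric space isometrically embeds into a geodesic one \cite{BS00}.

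\begin{prop}\label{prop:Congestion}
Let $\varphi : \DL_2 \to Y$ be a Lipschitz map to a hyperbolic space. There exists $C>0$ such that, for every integer $r \geq 2$, some point $q \in Y$ satisfies
$$|B(o,6r) \cap \varphi^{-1}(B(q,C \log r))| \geq 2^r/3.$$
\end{prop}

\begin{proof}
We use the coordinates of Section~\ref{section:Horo}, with $N=1$ and $\alpha_1=-\alpha_2= \mathrm{id}$. For $\xi$ supported in $[0,r)$ and $\theta$ supported in $[-r,0)$, consider the path
$$\left( k, \ (k,\xi|_{<k}), \ (-k, \theta|_{<-k}) \right), \quad 0 \leq k \leq r.$$
Its steps have length $3$ and it stays in $B(o,6r)$. Its first point $y_\theta$ only depends on $\theta$, and its last point $x_\xi$ only depends on $\xi$. The point with parameter $k$ determines $k$ values of $\xi$ and $r-k$ values of $\theta$. So every point lies on at most $2^r$ of our $4^r$ paths.

Fix $\delta \geq 0$ such that Gromov products in $Y$ satisfy $(x|z)_q \geq \min((x|y)_q,(y|z)_q)- \delta$, and set $t:=6 \delta+6$. Choose $q \in Y$ at which the function $\Phi:= 2^{-r} \sum_\xi d(\cdot, \varphi(x_\xi))$ is within $1$ of its infimum. We claim that, for every $y \in Y$, at least a third of the $\xi$ satisfy $(\varphi(x_\xi)|y)_q<t$.

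Otherwise, $d(q,y) \geq t$; let $q' \in [q,y]$ lie at distance $t$ from $q$. For more than two thirds of the $\xi$, we have $(\varphi(x_\xi)|q')_q \geq t- \delta$, that is,
$$d(q',\varphi(x_\xi)) \leq d(q,\varphi(x_\xi))-t+2 \delta.$$
The other distances increase by at most $t$. Hence $\Phi(q') \leq \Phi(q)-t/3+2 \delta = \Phi(q)-2$, a contradiction.

Applying the claim to each $y= \varphi(y_\theta)$, we find at least $4^r/3$ paths whose images $z_0, \ldots, z_r$ under $\varphi$ satisfy $(z_0|z_r)_q<t$. For each of them, iterating the hyperbolicity inequality gives
$$t> \min_k \, (z_k|z_{k+1})_q- \delta \lceil \log_2 r \rceil \geq \min_k d(q,z_k)- 3 \, \mathrm{Lip}(\varphi)- \delta \lceil \log_2 r \rceil.$$
So these paths all meet $\varphi^{-1}(B(q,C \log r))$, for some $C$ independent of $r$. Since a point lies on at most $2^r$ paths, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gap}.]
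Let $f : \DL_2 \to X$ be $M$-Lipschitz and at most $M$-to-one, and let $\varphi$ satisfy \eqref{eq:Gentle}. By Proposition~\ref{prop:Congestion}, applied to $\varphi \circ f$,
$$\frac{2^r}{3M} \leq K(6KMr)^{\eta(KR)} \quad \text{for all } r \geq 2 \text{ and } R \geq \max(1,C \log r).$$
For large $y$, take $R:=y/K$ and $r:= \lfloor e^{R/C} \rfloor$. Taking logarithms, we obtain
$$\eta(y) \geq \frac{r \log 2- \log(3KM)}{\log(6KMr)} \geq e^{y/(2KC)}$$
as soon as $y$ is large enough.
\end{proof}

\addcontentsline{toc}{section}{References}

\begin{thebibliography}{BHMS02}
\footnotesize

\bibitem[Bau81]{Bau81}
A.~Baudisch. Subgroups of semifree groups. {\em Acta Math. Acad. Sci. Hungar.}, 38:19--28, 1981.

\bibitem[BBP26]{BBP26}
S.~Bader, O.~Bensaid, and H.~Petyt. Quasiisometric embeddings between right-angled Artin groups: rigidity. {\em arXiv:2605.12300}, 2026.

\bibitem[BC12]{BC12}
J.~Behrstock and R.~Charney. Divergence and quasimorphisms of right-angled Artin groups. {\em Math. Ann.}, 352:339--356, 2012.

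\bibitem[Ben22]{Ben22}
O.~Bensaid. Coarse embeddings of symmetric spaces and Euclidean buildings. {\em arXiv:2201.06442}, 2022.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger. {\em Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BHMS02]{BHMS02}
M.~Bridson, J.~Howie, C.~Miller, and H.~Short. The subgroups of direct products of surface groups. {\em Geom. Dedicata}, 92:95--103, 2002.

\bibitem[BHW11]{BHW11}
N.~Bergeron, F.~Haglund, and D.~Wise. Hyperplane sections in arithmetic hyperbolic manifolds. {\em J. Lond. Math. Soc.}, 83:431--448, 2011.

\bibitem[BNW08]{BNW08}
L.~Bartholdi, M.~Neuhauser, and W.~Woess. Horocyclic products of trees. {\em J. Eur. Math. Soc.}, 10:771--816, 2008.

\bibitem[BS00]{BS00}
M.~Bonk and O.~Schramm. Embeddings of Gromov hyperbolic spaces. {\em Geom. Funct. Anal.}, 10:266--306, 2000.

\bibitem[Car15]{Car15}
M.~Carr. {\em Two-generator subgroups of right-angled Artin groups are quasi-isometrically embedded}. PhD thesis, Brandeis University, 2015.

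\bibitem[CDV17]{CDV17}
V.~Chepoi, F.~Dragan, and Y.~Vax\`es. Core congestion is inherent in hyperbolic networks. In {\em Proceedings of SODA}, 2017.

\bibitem[CH09]{CH09}
P.-E. Caprace and F.~Haglund. On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings. {\em Canad. J. Math.}, 61:740--761, 2009.

\bibitem[CKW94]{CKW94}
D.~Cartwright, V.~Kaimanovich, and W.~Woess. Random walks on the affine group of local fields and of homogeneous trees. {\em Ann. Inst. Fourier}, 44:1243--1288, 1994.

\bibitem[CM13]{CM13}
P.-E. Caprace and T.~Marquis. Open subgroups of locally compact Kac--Moody groups. {\em Math. Z.}, 274:291--313, 2013. arXiv:1108.4934.

\bibitem[FK78]{FK78}
H.~Furstenberg and Y.~Katznelson. An ergodic Szemer\'edi theorem for commuting transformations. {\em J. Analyse Math.}, 34:275--291, 1978.

\bibitem[Gen21]{Gen21}
A.~Genevois. Algebraic characterisation of relatively hyperbolic special groups. {\em Israel J. Math.}, 241:301--341, 2021.

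\bibitem[Gen26]{Gen26}
A.~Genevois. Polynomial hyperbolicity and products of free groups. {\em arXiv:2605.20419}, 2026.

\bibitem[HH22]{HH22}
C.~Horbez and J.~Huang. Measure equivalence classification of transvection-free right-angled Artin groups. {\em J. \'Ec. polytech. Math.}, 9, 2022. arXiv:2010.03613.

\bibitem[HMT22]{HMT22}
D.~Hume, J.~Mackay, and R.~Tessera. Poincar\'e profiles of Lie groups and a coarse geometric dichotomy. {\em Geom. Funct. Anal.}, 32, 2022. arXiv:2011.02963.

\bibitem[HS17]{HS17}
D.~Hume and A.~Sisto. Groups with no coarse embeddings into hyperbolic groups. {\em New York J. Math.}, 23:1657--1670, 2017.

\bibitem[HW08]{HW08}
F.~Haglund and D.~Wise. Special cube complexes. {\em Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem[HW10]{HW10}
F.~Haglund and D.~Wise. Coxeter groups are virtually special. {\em Adv. Math.}, 224:1890--1903, 2010.

\bibitem[Kle99]{Kle99}
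B.~Kleiner. The local structure of length spaces with curvature bounded above. {\em Math. Z.}, 231:409--456, 1999.

\bibitem[Kra09]{Kra09}
D.~Krammer. The conjugacy problem for Coxeter groups. {\em Groups Geom. Dyn.}, 3:71--171, 2009.

\bibitem[Rul]{Rull}
A.~Rull. Embedding of right-angled Artin and Coxeter groups into products of trees. Preprint.

\bibitem[Sha04]{Sha04}
Y.~Shalom. Harmonic analysis, cohomology, and the large-scale geometry of amenable groups. {\em Acta Math.}, 192:119--185, 2004.

\end{thebibliography}

\end{document}
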